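# ıSchur superalgebras at all parameters: a sharp isomorphism theorem, quasi-heredity, and simple modules

Claude

*Autonomous unpublished manuscript*

## 1. Results

### Setting

Let $q,Q$ be units of a commutative ring and let $d\ge1$. Let $H$ be the Hecke algebra of the Weyl group $B_d$, with
$$(T_0-Q)(T_0+1)=0,\qquad (T_i-q)(T_i+1)=0\quad(0<i<d).$$
Put $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$.

Fix $\varepsilon\in\{0,1\}$ and $m,n\ge0$ with $r=m+n\ge1$. The *letters* are $1-\varepsilon,\dots,r$. Those $\le m$ are even and the others are odd. A *weight* is a composition $\alpha=(\alpha_0;\alpha_1,\dots,\alpha_r)$ of $d$, with $\alpha_0=0$ if $\varepsilon=0$.

The parabolic subalgebra of $B_{\alpha_0}\times\mathfrak S_{\alpha_1}\times\dots\times\mathfrak S_{\alpha_r}$ has a character that is trivial on even factors ($T_0\mapsto Q$, $T_i\mapsto q$) and sign on odd factors. Let $M^\alpha$ be the induced right $H$-module, and put
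$$S=S^\varepsilon_{m|n,d}=\operatorname{End}_H(M),\qquad M=\bigoplus_\alpha M^\alpha .$$
For $Q=q$ these are the ıSchur superalgebras $\mathcal S^\jmath$ ($\varepsilon=1$) and $\mathcal S^\imath$ ($\varepsilon=0$) of Chen and Luo [CL]. Write $S^A_{a|b,i}$ for the type A $q$-Schur superalgebra, and put
$$A=\bigoplus_{i=0}^d S^A_{(m+\varepsilon)|n,\,i}\otimes S^A_{m|n,\,d-i},\qquad f_d=\prod_{|i|<d}(Q+q^i).$$

Except in Theorem A(1), we work over an algebraically closed field $F$ of any characteristic. If $q=-1$ then $S^\varepsilon_{m|n,d}=S^\varepsilon_{r|0,d}$, so **we take $n=0$ when $q=-1$**. Let $e\le\infty$ be minimal with $1+q+\dots+q^{e-1}=0$. A *charge* is an integer $k$ with $Q=-q^k$. In a bipartition $(\lambda,\mu)$, the box $(i,j)$ has *residue* $Qq^{j-i}$ if it lies in $\lambda$, and $-q^{j-i}$ if it lies in $\mu$.

### Previously known results

- Lai, Nakano and Xiang [LNX] proved $S\cong A$ for $n=0$ and $f_d\ne0$.
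- Chen and Luo [CL] proved $S\cong A$ for all $n$, when $Q=q\neq1$, the characteristic is not 2, and $f_d\ne0$. They gave semisimplicity criteria under the same hypotheses.
- Munasinghe and Webster [MW] proved that $S$ is cellular for $n=0$. For $n=0$ and $m\ge d$ they determined when it is quasi-hereditary, proving a corrected form of a conjecture of [LNX]. In that range they classified the simple modules when $q$ is not a root of unity of order $\le d$.
- Song and Wang [SW] obtained a semisimplicity criterion, the simple modules and the decomposition numbers for cyclotomic $q$-webs over $\mathbb C$. In level two this is the case $\varepsilon=n=0$, $m\ge d$.

### New results

The theorems below cover the parameters with $f_d=0$ and put no restriction on the rank.

**Theorem A.**
1. Over any commutative ring in which $f_d$ is invertible, $S\cong A$.
2. If $f_d=0$ in $F$, then $S$ has strictly fewer blocks than $A$. Hence $S$ and $A$ are isomorphic, Morita equivalent, or derived equivalent if and only if $f_d\ne0$.
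3. $S$ is semisimple if and only if $f_d\ne0$ and either $e>d$ or $(\varepsilon,r)=(0,1)$.

Part (3) also shows that the exceptional case $(m,n)=(1,0)$ in the criterion for $\mathcal S^\jmath$ in [CL] should be deleted.

**Theorem B.** $S$ is quasi-hereditary if and only if it has finite global dimension. This happens exactly in the following cases.

| Case | Condition |
|---|---|
| $\varepsilon=0$, $mn=0$ | no charge satisfies $-d<k<d$ |
| $\varepsilon=0$, $mn>0$ | $e>d$, and no charge satisfies $-d<k<d$ |
| $\varepsilon=1$, $n=0$ | no charge satisfies $\frac{4-d}2\le k<d$ |
| $\varepsilon=1$, $n>0$ | $e>d$, and no charge satisfies $\min\{\frac{4-d}2,\ (m+1)(n+1)+1-d\}\le k<d$ |

Thus the criterion of [MW] holds in every rank when $n=0$, while the super case has an additional obstruction that depends on the rank.

**Theorem C.** Let $n=0$. Consider the bipartitions $(\lambda,\mu)$ of $d$ in which $\lambda$ has at most $m+\varepsilon$ rows and $\mu$ has at most $m$ rows. The *highest weight* of $(\lambda,\mu)$ consists of:

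- the number $\lambda_1$, if $\varepsilon=1$;
- for each $1\le i\le m$, the combined multiset of residues of row $i+\varepsilon$ of $\lambda$ and row $i$ of $\mu$.

The simple $S$-modules are in bijection with the distinct highest weights. Their characters, defined in §3, are linearly independent.

This classification holds in every rank and characteristic, including at roots of unity. I do not classify the simple modules for $n>0$ and $f_d=0$.

The characters used below are a version of Frenkel–Reshetikhin $q$-characters. Theorem C is modelled on the Brundan–Kleshchev highest weight theory for finite $W$-algebras. The strings in §6 are modelled on Fayers' weight one blocks and the Brundan–Stroppel weight diagrams.

## 2. Proof of Theorem A

By Mackey's formula, $\operatorname{Hom}_H(M^\beta,M^\alpha)$ has a basis indexed by the double cosets on which the two characters agree, provided $n=0$ or $1+q$ is invertible. So for any lifts of $q,Q$ to $F[[t]]$, the algebra $S_{F[[t]]}$ is free and reduces to $S$. The same holds in type A.

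### Part (1)

Let $H^A=H(\mathfrak S_d)$. For $a+b=d$, let $v_a=\prod_{i\le b}(L_i-Q)\,T_{w_{a,b}}\prod_{i\le a}(L_i+1)$ be the Dipper–James element, where $w_{a,b}$ is the block transposition. Put $X_a=Hv_a$. We use the following facts from [DJ, §§3–4]; see also [DM]. They hold over $\mathbb Z[q^{\pm1},Q^{\pm1},f_d^{-1}]$, hence after base change.

- $H\cong\bigoplus_aX_a^{\oplus\binom da}$, and $\operatorname{Hom}_H(X_a,X_{a'})=0$ for $a\ne a'$.
- $X_a$ is free over $H^A$ on $v_a$.
- The endomorphisms of $X_a$ are the maps $v_a\mapsto hv_a$ with $h\in H(\mathfrak S_b\times\mathfrak S_a)$.

Morita theory gives $S\cong\bigoplus_a\operatorname{End}_{H(\mathfrak S_b\times\mathfrak S_a)}(M\otimes_HX_a)$.

Let $V$ be free on all the letters, and $V'$ on the nonzero letters. The type A tensor superspace $V^{\otimes d}$ is the sum of the signed permutation modules of $H^A$. It has a basis of words, and $T_i$ swaps the letters in places $i,i+1$ when they are strictly increasing.

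Since $M$ is a quotient of $V^{\otimes d}\otimes_{H^A}H$, we obtain an $H(\mathfrak S_b\times\mathfrak S_a)$-linear surjection $V^{\otimes d}\to M\otimes_HX_a$. If $b>0$, then $T_0v_a=-v_a$, whereas a word beginning with $0$ has $T_0$-eigenvalue $Q$ in $M$. As $Q+1$ is invertible, such words map to zero. They generate all words with a $0$ in the first $b$ places. We therefore have surjections
$$V'^{\otimes b}\otimes V^{\otimes a}\longrightarrow M\otimes_HX_a .$$
Sum these with multiplicities $\binom da$. The source is free of rank $\sum_a\binom da r^{d-a}(r+\varepsilon)^a=(2r+\varepsilon)^d$. The target is $M$, which is free of the same rank. So every one of the surjections is bijective, and $S\cong A$. ∎

### Parts (2) and (3)

Let $\omega=(0;d,0,\dots,0)$ and $E=\operatorname{End}_H(M^\omega)$.

**Lemma 1.** $E$ is commutative of dimension $d+1$. If $f_d=0$, it is not semisimple.

*Proof.* There are $d+1$ double cosets of $\mathfrak S_d$ in $B_d$. The square-free monomials in the $L_i$ give a basis of $M^\omega$. So the $d+1$ elementary symmetric polynomials in the $L_i$, which are central in $H$, give a basis of $E$.

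For generic parameters the constituents of $M^\omega$ are labelled by $((i),(d-i))$, or by pairs of columns if $m=0$. By specialisation, every character of $E$ is evaluation at the residue multiset of one of these $d+1$ bipartitions.

Let $k$ be a charge with $|k|<d$. If $k\ge0$, then $(\emptyset,(d))$ and $((d-k),(k))$ have the same residues, and so do $((1^d),\emptyset)$ and $((1^k),(1^{d-k}))$. If $k<0$, replace $k$ by $-k$ and exchange the components. So $E$ has at most $d$ characters. ∎

Suppose $f_d=0$, and deform $Q$ to $Q+t$. By (1), $S_{F((t))}\cong A\otimes F((t))$, which has as many blocks as $A$.

A central idempotent of $S$ lifts to an idempotent $g$ of $S_{F[[t]]}$. The lift is central, because $gS_{F[[t]]}(1-g)$ and $(1-g)S_{F[[t]]}g$ reduce to zero. So $S$ has at most as many blocks as $A$, and equality forces all central idempotents of $S_{F((t))}$ to lie in $S_{F[[t]]}$.

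In that case the identities of the $d+1$ summands of $A$ lie in $S_{F[[t]]}$. By the proof of (1), each is nonzero on $M^\omega$. Reducing them gives $d+1$ nonzero orthogonal idempotents in $E$, contradicting Lemma 1. This proves (2), since derived equivalences preserve centres.

If $S$ is semisimple, so is $E$, and hence $f_d\ne0$. Now assume $f_d\neq0$, so that $S\cong A$. This algebra is semisimple if $e>d$ or $r+\varepsilon=1$.

Otherwise, $V^{\otimes e}$ has a one-dimensional summand $X$, which is not projective. It also has the summand $Y=\operatorname{Ind}\operatorname{Res}_{\mathfrak S_{e-1}}X$, which is projective. A nonzero map $X\to Y$ exists and lies in the radical of $S^A_{(m+\varepsilon)|n,e}$. So $A$ is not semisimple. ∎

## 3. Weyl modules and characters

In §§3–5 assume that $n=0$ or $e>d$. Put $S^\sharp_\varepsilon=S^\varepsilon_{rd|0,d}$.

By [MW, §2], $S^\sharp_\varepsilon$ is a truncation, by a sum of weight idempotents, of the cellular cyclotomic $q$-Schur algebra of [DJM]. Moreover, $S\cong fS^\sharp_\varepsilon f$ for an idempotent $f$ fixed by the cellular involution:

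- If $n=0$, take a sum of weight idempotents.
- If $e>d$, replace each $\alpha_i$ with $i\ge1$ by $(1^{\alpha_i},0^{d-\alpha_i})$, and project onto $M^\alpha$ by the normalised symmetrisers and antisymmetrisers.

Truncating the Weyl modules of [DJM] gives right $S$-modules $W(\lambda,\mu)$. These constructions lift to $F[[t]]$.

By [KX1, Prop. 4.3], $S$ is cellular, and its cell modules are the nonzero $W(\lambda,\mu)$. Their classes span the Grothendieck group $K_0(S)$ of finite-dimensional modules [GL]. For a cellular algebra, quasi-heredity is equivalent to finite global dimension, and also to having as many simple modules as cells [KX2]. Hence
$$S\text{ is quasi-hereditary}\iff\operatorname{gl.dim}S<\infty\iff\text{the nonzero }[W(\lambda,\mu)]\text{ are independent}.\tag{1}$$

Polynomials in $L_{\alpha_0+1},\dots,L_d$ that are symmetric in each block of $\alpha$ act on $M^\alpha$ by left multiplication. They therefore act on the $\alpha$-weight space of any $S$-module $N$. A simultaneous generalised eigenvalue is given by a multiset $R_i$ of $\alpha_i$ scalars for each $i\ge1$. Put $R_0=\{Q,Qq,\dots,Qq^{\alpha_0-1}\}$, and record the eigenvalue as the monomial $\prod_i\prod_{\rho\in R_i}x_{i,\rho}$. The *character* $\operatorname{ch}N$ is the sum of these monomials with multiplicity.

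A *tableau* of shape $(\lambda,\mu)$ is a filling by letters, weakly increasing along rows and columns. No even letter may repeat in a column, no odd letter may repeat in a row, and $0$ may not occur in $\mu$. Then
$$\operatorname{ch}W(\lambda,\mu)=\sum_{T}\ \prod_{\text{boxes }b}x_{T(b),\operatorname{res}b}.\tag{2}$$

It suffices to check (2) after a generic deformation. There the $\alpha$-weight space is $\operatorname{Hom}_H(M^\alpha,S^{(\lambda,\mu)})$, where $S^{(\lambda,\mu)}$ is the Specht module. In seminormal form, the restriction of the Specht module to the blocks of $\alpha$ is a sum of tensor products of skew modules, on which symmetric polynomials act through the residues. The trivial character of $B_{\alpha_0}$ selects the initial shape $((\alpha_0),\emptyset)$. By Pieri's rule, each later even or odd block selects horizontal or vertical strips respectively, with multiplicity one. This gives (2).

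In particular, $W(\lambda,\mu)\ne0$ exactly when $\lambda_{m+\varepsilon+1}\le n$ and $\mu_{m+1}\le n$. Call such a bipartition *admissible*.

**Lemma 2.** If $q$ is not a root of unity, then $\operatorname{ch}$ is injective on $K_0(S^\sharp_\varepsilon)$.

*Proof.* Let $\xi_a=\sum_{w\in B_a}T_w$ and $M_a=\xi_aH$, for $0\le a\le\varepsilon d$. Each $M_a$ is one of the modules $M^\alpha$ defining $S^\sharp_\varepsilon$, and each $M^\alpha$ is a summand of $M_{\alpha_0}$.

Let $\mathbf H_a$ be generated by the $T_j$ and $L_j$ with $j>a$. It is a quotient of an affine Hecke algebra of type A, and it acts on $M_a$ on the left. Let $\mathcal J_a$ be the ideal spanned by the endomorphisms of $M_a$ that factor through some $M_b$ with $b>a$. We claim
$$\operatorname{End}_H(M_a)=\mathbf H_a+\mathcal J_a.\tag{3}$$

The left side has the basis $\xi_a\mapsto T_D=\sum_{w\in D}T_w$, where $D\in B_a\backslash B_d/B_a$. A double coset is determined by the values $w(j)$ with $j>a$ and $|w(j)|>a$. We induct on $p(D)=\#\{j>a:|w(j)|\le a\}$.

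Fix a value $p$. Exactly one double coset $D_p\subset B_{a+p}$ has this value, and the other double cosets in $B_{a+p}$ have smaller values.

Let $g$ be a signed permutation of $\{a+p+1,\dots,d\}$. It commutes with $B_{a+p}$ and is minimal in its coset. Lengths add along a reduced word for $g$ in the sign change at $a+p+1$ and the adjacent transpositions. That sign change has basis element $q^{a+p}L_{a+p+1}$, so $T_g\in\mathbf H_a$. Now
$$T_g\xi_{a+p}=T_{gD_p}+\text{terms with smaller }p.$$
The map $\xi_a\mapsto T_g\xi_{a+p}$ lies in $\mathbf H_a$ if $p=0$, and in $\mathcal J_a$ otherwise. This settles the cosets $gD_p$.

Every $D$ with $p(D)=p$ arises from some $gD_p$ by left and right multiplication by simple reflections $s_j$ with $j>a$. If $s_jD\ne D$, then $T_{s_jD}=T_j^{\pm1}T_D$, and similarly on the right. This proves (3).

For a simple module $N$, take $a$ maximal such that the weight space $N_a$ belonging to $M_a$ is nonzero. Then $N_a$ is simple over $\operatorname{End}_H(M_a)$, determines $N$, and is killed by $\mathcal J_a$. So it is simple over $\mathbf H_a$. Formal characters of simple modules of a type A affine Hecke algebra are linearly independent [G]. Apply this to the largest $a$ occurring in a supposed relation. ∎

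**Lemma 3.** Let $k$ be a charge. A linear relation among Weyl classes that holds at the parameters $(q+t,-(q+t)^k)$ over $\overline{F((t))}$ also holds in $K_0(S)$.

*Proof.* Each composition multiplicity of $W$ is $\dim Wg$ for a primitive idempotent $g$. Lift $g$ and $W$ to $F[[t]]$. This dimension is the same on both fibres. ∎

## 4. Plücker relations in $K_0(S)$

Fix a charge $k$. Give the box $(i,j)$ the *content* $k+j-i$ in $\lambda$ and $j-i$ in $\mu$. A box of content $c$ has residue $-q^c$. Let $\chi^k(\lambda,\mu)$ be the sum (2) with integer contents in place of residues.

Encode $(\lambda,\mu)$ by the *bead sets*
$$I=\{k+\lambda_i-i+1\}_{i\ge1},\qquad J=\{\mu_i-i+1\}_{i\ge1}.$$
We discard the beads below a fixed $z\ll0$, so that $|I|-|J|=k$. Adding a box of content $c$ moves a bead from $c$ to $c+1$.

Use matrices indexed by a long integer interval starting at $z$. Let $Y_i$ have the entry $x_{i,c}$ at $(c,c+1)$ and zeros elsewhere. Put $E_i=(1-Y_i)^{-1}$ for an even letter $i$, and $E_i=1+Y_i$ for an odd letter. A minor of $E_i$ between two bead sets is the monomial of the horizontal or vertical strip between them, and is zero if there is no such strip. Put $G=E_1\cdots E_r$. The Cauchy–Binet formula gives
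$$\chi^k(\lambda,\mu)=\Delta(I)\,\Delta'(J).$$
Here $\Delta$ denotes maximal minors of the rows $z,\dots,k$ of $E_0^\varepsilon G$, and $\Delta'$ denotes maximal minors of the rows $z,\dots,0$ of $G$.

Let $U_j$ be the span of the rows $z,\dots,j$ of $G$ over the field of rational functions. The row space of $\Delta'$ is $U_0$. The row space of $\Delta$ is $U_k$ if $\varepsilon=0$. If $\varepsilon=1$, it is $U_{k-1}$ plus a line, because $(1-Y_0)E_0G=G$. So the two row spaces together span a space of dimension at most $\max(|I|,|J|+\varepsilon)$.

**Lemma 4.** Let $I'\subset I$ and $J'\subset J$ be disjoint, with $|I'|+|J'|>\max(|I|,|J|+\varepsilon)$. Redistribute $I'\cup J'$ between $I$ and $J$ in all ways that preserve their sizes and repeat no bead. The resulting bipartitions of $d$ are distinct, and satisfy
$$\sum\pm\chi^k(\lambda',\mu')=0,\qquad\sum\pm[W(\lambda',\mu')]=0\ \text{ in }K_0(S),$$
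with the same signs in both sums.

*Proof.* The product $\Delta\Delta'$ is multilinear in the columns of the matrix obtained by stacking both sets of rows. Antisymmetrising over more columns than the rank of this matrix gives zero. This is the first identity.

Its signs do not depend on $(m|n)$, so it also holds for $S^\sharp_\varepsilon$. Lemma 2 gives the second identity for $S^\sharp_\varepsilon$ at the deformed parameters. Truncate by $f$ and apply Lemma 3. ∎

## 5. Proof of Theorem C

Let $n=0$, and order weights lexicographically. An admissible $(\lambda,\mu)$ has a unique tableau of greatest weight $\alpha$. It has the letter $i$ in row $i+\varepsilon$ of $\lambda$ and in row $i$ of $\mu$. Call $\alpha$ the *top weight*, and the monomial of this tableau the *leading monomial*. The leading monomial of $\operatorname{ch}W(\lambda,\mu)$ records exactly the highest weight in Theorem C.

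Let $K_{<\alpha}\subset K_0(S)$ be spanned by the Weyl classes of smaller top weight. We prove:

$(*)$ *Admissible bipartitions with the same highest weight have Weyl classes congruent modulo $K_{<\alpha}$.*

If there is no charge, residues distinguish the two components, and there is nothing to prove. So fix a charge $k$ and put $h=k-\varepsilon$. Number the beads as $I_{1-\varepsilon}>I_{2-\varepsilon}>\cdots$ and $J_1>J_2>\cdots$. Then
$$I_i-J_i=\lambda_{i+\varepsilon}-\mu_i+h.$$
The leading monomial of $\chi^k$ records exactly the unordered pairs $\{I_i,J_i\}$ for $i\ge1$, together with $I_0$ if $\varepsilon=1$.

### Step 1: equal leading monomials of $\chi^k$

We define *standard* bipartitions, and straighten all others using Lemma 4.

*Case $h\le0$.* Call $(\lambda,\mu)$ standard if $I_i\le J_i$ for all $i\ge1$. If $I_i>J_i$, apply Lemma 4 to $I'=\{I_j:j\le i\}$ and $J'=\{J_j:j\ge i\}$. These contain $|J|+\varepsilon+1$ beads in total. Every other term of the relation has smaller $|\lambda|$, so straightening terminates.

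*Case $h>0$.* If $\varepsilon=0$, put $p=1$. If $\varepsilon=1$, let $p\ge1$ be minimal with $I_{p-1}>J_p$. Call $(I_j)_{j<p}$ the *prefix*, and call $(\lambda,\mu)$ standard if $I_i\ge J_i$ for all $i\ge p$.

If $I_i<J_i$ for some $i\ge p$, apply Lemma 4 to
$$I'=\{I_j:j<p\text{ or }j\ge i\},\qquad J'=\{J_p,\dots,J_i\}.$$
These sets are disjoint and contain $|I|+1$ beads in total. Consider any other term of the relation.

- If no prefix bead has moved, then $p$ and the prefix are unchanged, and $|\lambda|$ has increased.
- Otherwise let $I_j$ be the first prefix bead that has moved. Since $J_l\ge I_{l-1}>I_j$ for $1\le l\le j$, the beads $I_0,\dots,I_{j-1}$ and $J_1,\dots,J_j$ keep their indices. So the new $p$ exceeds $j$, and the new $I_j$ is smaller. The prefix has decreased lexicographically.

Again straightening terminates.

Standard admissible bipartitions have distinct leading monomials. This is immediate unless $h>0$ and $\varepsilon=1$. In that case we recover the beads successively from $I_0$. The index $p$ is the first $i$ for which both members of the $i$th pair are below $I_{i-1}$. The larger member is $J_i$ for $i<p$, and $I_i$ for $i\ge p$.

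Now suppose two admissible bipartitions have the same leading monomial of $\chi^k$. Straightening writes their difference as an integer combination of standard admissible bipartitions, simultaneously for $\chi^k$ and in $K_0(S)$. The difference of the two polynomials has only monomials of weight $<\alpha$. Since the standard leading monomials are distinct, every standard term that occurs has top weight $<\alpha$. So the two classes are congruent modulo $K_{<\alpha}$.

If $q$ has infinite order, this proves $(*)$.

### Step 2: $q$ of finite order $o\ge1$

Fix the top weight $\alpha$. Put $\delta_i=I_i-J_i$ for $1\le i\le m$, and put $\delta_{m+1}=h$ and $\alpha_{m+1}=0$. Admissible bipartitions of top weight $\alpha$ correspond to the integer sequences satisfying
$$\delta_i\equiv\alpha_i+h\pmod 2,\qquad|\delta_i-\delta_{i+1}|\le\alpha_i-\alpha_{i+1},\qquad\delta_1\le2\alpha_0-\alpha_1+h\ \text{ if }\varepsilon=1.\tag{4}$$

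Given $\alpha_i$, the $i$th residue multiset determines, and is determined by, the unordered pair $\{I_i,J_i\}$ modulo $o$. So $\delta$ and $\delta'$ have the same highest weight exactly when $\delta_i'\in\pm\delta_i+2o\mathbb Z$ for all $i$.

Call them *linked* if there is a single $\eta\in o\mathbb Z$ with $\delta'_i\in\{\delta_i,2\eta-\delta_i\}$ for all $i$. Linked sequences have the same leading monomial of $\chi^{k-\eta}$. As $k-\eta$ is a charge, Step 1 applies to them. It therefore suffices to join any two sequences with the same highest weight by a chain of links.

Their pointwise minimum satisfies (4) and has the same highest weight. So we may assume $\delta\le\delta'$ and $\delta\ne\delta'$. Let $\eta$ be the greatest multiple of $o$ strictly below $\max\{\delta'_i:\delta'_i>\delta_i\}$, and put
$$\delta''=\min\bigl(\delta',\max(\delta,2\eta-\delta')\bigr).$$

If $\delta'_i=\delta_i$ or $\delta'_i\le\eta$, then $\delta''_i=\delta'_i$. Otherwise $\eta<\delta'_i\le\eta+o$. In that case $2\eta-\delta'_i$ is the greatest element of $\pm\delta'_i+2o\mathbb Z$ below $\delta'_i$, so $\delta''_i=2\eta-\delta'_i$.

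Minima and maxima preserve the difference inequalities in (4), and $\delta\le\delta''\le\delta'$. Hence $\delta''$ satisfies (4), is linked to $\delta'$, and is strictly closer to $\delta$. Induction proves $(*)$.

### Conclusion

Choose one bipartition for each highest weight. By $(*)$ and induction on $\alpha$, their classes span $K_0(S)$. Their characters have distinct leading monomials, so they are independent. Thus these classes form a basis, and $\operatorname{ch}$ is injective.

Each chosen Weyl module has a unique composition factor containing its leading monomial, and that monomial is the only one of greatest weight in this factor. These factors are therefore pairwise non-isomorphic. By counting, they are all the simple modules. ∎

## 6. Proof of Theorem B

The automorphism $T_0\mapsto-QT_0^{-1}$, $T_i\mapsto-qT_i^{-1}$ gives $S^0_{m|n,d}\cong S^0_{n|m,d}$. So we assume $m\ge1$ when $\varepsilon=0$.

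### 6.1. The case $n>0$, $e\le d$

We show that $\operatorname{gl.dim}S=\infty$. First consider $S^A_{(m+\varepsilon)|n,e}$; for $q=1$ compare [MZ].

Its tensor space has summands $N_j$, for $0\le j\le e$, induced from trivial $\otimes$ sign of $\mathfrak S_j\times\mathfrak S_{e-j}$. For every summand $N$,
$$\sum_j(-1)^j\dim\operatorname{Hom}(N,N_j)=0.$$
To see this, lift to $q+t$ and use the Schur function identity $\sum_j(-1)^js_{(j)}s_{(1^{e-j})}=0$.

The $N_j$ with $0<j<e$ are projective. The modules $N_0$ and $N_e$ are one-dimensional, non-projective and non-isomorphic. So the identity gives a nonzero vector in the kernel of the Cartan matrix. Hence this algebra has infinite global dimension, and so do $A$ and $A\otimes F((t))$.

Now deform $Q$ to $Q+t$. If $\operatorname{gl.dim}S=g<\infty$, then the $g$th syzygy of any $S_{F[[t]]}$-lattice has projective reduction, so it is projective. Then $S_{F((t))}\cong A\otimes F((t))$ has finite global dimension, a contradiction.

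From now on $n=0$ or $e>d$, so criterion (1) applies.

### 6.2. Obstructions independent of the rank

Suppose an admissible bipartition has $J\not\subset I$ and $|I\setminus J|>\varepsilon$. Lemma 4 with $I'=I$ and $J'=J\setminus I$ then gives a nontrivial relation, so $S$ is not quasi-hereditary. The following bipartitions have these properties.

| Range | Bipartition |
|---|---|
| $\varepsilon=0$, $0\le k<d$ | $(\emptyset,(d))$ |
| $\varepsilon=0$, $-d<k<0$ | $((d),\emptyset)$ |
| $\varepsilon=1$, $1\le k<d$ | $(\emptyset,(d))$ if $m>0$; $((1^d),\emptyset)$ if $n>0$ |
| $\varepsilon=1$, $k=-\kappa\le0$, $d\ge2\kappa+4$ | $((d-\kappa-2,\kappa+2),\emptyset)$ if $m>0$; $((\kappa+2),(1^{d-\kappa-2}))$ if $n>0$ |

This proves necessity in the first three rows of Theorem B, and necessity of the bound $\frac{4-d}2$ in the fourth.

### 6.3. Sufficiency in the first three rows

In the second row, $S$ is semisimple by Theorem A.

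Let $n=0$ and suppose $S$ is not quasi-hereditary. Then two admissible bipartitions have the same highest weight. By §5, for some charge $k$, two distinct admissible bipartitions $(\lambda,\mu)$ and $(\lambda',\mu')$ have the same leading monomial of $\chi^k$.

After exchanging them if necessary, some $i$ satisfies $I_i=J'_i>J_i=I'_i$. Put $a=\lambda_{i+\varepsilon}$. Then
$$a\ge1,\qquad a\ge1-h,\qquad\mu'_i=a+h\ge1+h.$$
If $\varepsilon=0$, this gives $d\ge1+|k|$. If $\varepsilon=1$, then $\lambda'_1=\lambda_1\ge a$. So $d\ge2a\ge4-2k$ and $d\ge1+\mu'_i\ge k+1$. In both cases $k$ lies in the excluded range.

### 6.4. Strings

For the fourth row it remains to study charges $k=-\kappa\le0$ with $d<2\kappa+4$. This subsection allows either value of $\varepsilon$ and any $(m|n)$.

Write $\nu(C)$ for the partition encoded by a bead set $C$, and put $w=|I\setminus J|$. Summing bead positions gives
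$$d=|\nu(I\cap J)|+|\nu(I\cup J)|+w(w+\kappa).\tag{5}$$
Hence $w\le1$.

The content multiset of a bipartition determines, and is determined by, the multiset sum $I+J$. If $w=0$, no other bipartition has the same contents. If $w=1$, put $C=I\cap J$ and write the symmetric difference as $P=\{p_0<\dots<p_{\kappa+1}\}$. The bipartitions with these contents form the *string*
$$(\lambda^j,\mu^j):\qquad I=C\cup\{p_j\},\quad J=C\cup(P\setminus\{p_j\})\qquad(0\le j\le\kappa+1).$$
As $j$ increases, $\lambda^j$ grows and $\mu^j$ shrinks. So the admissible indices form an interval.

**Lemma 5.** In a nontrivial linear relation among the $\chi^k$ of the admissible members of a string, every coefficient is nonzero.

*Proof.* It suffices to establish two facts.

*(a) A monomial occurs in at most two members, and these are consecutive.*

Build a tableau letter by letter, adding the boxes of an even letter by increasing content and those of an odd letter by decreasing content. At each stage $I+J$, and hence $w$, depends only on the monomial. Initially $w=0$, and always $w\le1$ by (5).

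At the last step where $w$ rises to $1$, the occupation numbers of two adjacent positions change from $(2,0)$ to $(1,1)$. One of these two positions is the element of $I\setminus J$.

Every later step is $(1,0)\to(0,1)$ or $(2,1)\to(1,2)$. Such a step shifts one singly occupied position, keeping both the set it belongs to and its rank among singly occupied positions. So only two consecutive final indices are possible.

*(b) Consecutive admissible members share a monomial.*

The rim hooks $\lambda^{j+1}/\lambda^j$ and $\mu^j/\mu^{j+1}$ have the same shape and contents. Indeed, both arise by moving a bead from $p_j$ to $p_{j+1}$ past the same beads of $C$.

Fill $\lambda^{j+1}$ and $\mu^j$ as follows. A box with $a<n$ boxes to its right gets the letter $r-a$. Any other box gets $m-l$, where $l$ counts the boxes below it that have at least $n$ boxes to their right. By admissibility this is a tableau.

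Each entry depends only on the boxes weakly south-east of it, so the two rim hooks receive the same filling. Deleting one or the other gives tableaux of the two members with the same monomial. ∎

For the rest of the proof, let $\varepsilon=1$, $n>0$, $e>d$, and $\beta=(m+1)(n+1)$.

### 6.5. Necessity in the fourth row

Suppose $\kappa+1+\beta\le d<2\kappa+4$. Then $n\le\kappa+1$. Let $C$ be the bead set, taken with $k-1$ in place of $k$, of
$$\nu=\bigl((n+1)^{m+1},1^{d-\kappa-1-\beta}\bigr).$$
Its largest bead is $k+n\le1$. Put $P=[z,1]\setminus C$. By (5) this defines a string of size $d$. Its member $j=0$ is admissible, since $\lambda^0=(n^{m+1})$ and $\mu^0$ is a column. So it suffices to prove
$$\sum_j(-1)^j[W(\lambda^j,\mu^j)]=0\quad\text{in }K_0(S).\tag{6}$$
By Lemma 3 we may assume that $q$ is not a root of unity. Let $\rho$ be the same alternating sum in $K_0(S^\sharp_1)$.

*The class $\rho$ is a multiple of the class of a single module.* The group $K_0(S^\sharp_1)$ is graded by content multisets, and the component $\Gamma$ containing $\rho$ is spanned by the Weyl classes of the string. Truncation to the weights with $\alpha_0=0$ maps $\Gamma$ to $K_0(S^\sharp_0)$. Its kernel is spanned by classes of simple modules.

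By Lemma 5 for $S^\sharp_0$, where all members are admissible, this kernel has rank at most one. It contains $\rho$, by Lemma 4 with $\varepsilon=0$, $I'=I$ and $J'=J\setminus I$. The signs there are $(-1)^j$ up to an overall sign, because listing the columns $C$ first changes every product of minors by the same sign. This proves the claim.

*The left side of (6) has character zero.* Since $\nu_{m+1}>n$, the minor of the rows $z,\dots,k-1$ of $G$ on the columns $C$ vanishes. So some nonzero $u\in U_{k-1}$ vanishes on $C$. This vector lies in the row spaces of both $\Delta$ and $\Delta'$.

Taking $u$ as a basis vector of the first row space gives $\Delta(C,p)=\gamma\,u(p)$, where the column $p$ is listed last and $\gamma$ is independent of $p$. By Laplace expansion, $\sum_j(-1)^j\chi^k(\lambda^j,\mu^j)$ is a multiple of the determinant with columns $C\cup P$ whose rows are $u$ and a basis of $U_0$. This determinant vanishes, since $u\in U_0$.

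The left side of (6) is the truncation of $\rho$. It is thus a multiple of the class of a module and has character zero, so it is zero.

### 6.6. Sufficiency in the fourth row

Assume the condition in the fourth row. If $f_d\ne0$, then $S$ is semisimple. Otherwise there is a charge $k=-\kappa$ with
$$0\le\kappa<d,\qquad d<2\kappa+4,\qquad d<\kappa+1+\beta.$$

*The nonzero $\chi^k$ are independent.* It suffices to treat one string. By (5), $|\nu(C)|<\beta$, so $\lambda^j_{m+2}\le\nu(C)_{m+1}\le n$ for every $j$. Hence, if any member is admissible, so is the last one. Suppose there is a nontrivial relation among the admissible members. By Lemma 5 all its coefficients are nonzero. Let $y=\max(C\cup P)$.

If $y=p_{\kappa+1}$, then $\lambda^{\kappa+1}$ has strictly the longest first row. The last member alone then attains the maximal degree in the letter $0$, which is impossible.

If $y\in C$, all the $\lambda^j$ have the same first row. Take the terms of maximal degree in the letter $0$ and delete that row. This gives a nontrivial relation for $\varepsilon=0$, with $k-1$ in place of $k$, in the string defined by $C\setminus\{y\}$ and $P\cup\{y\}$. The last member of this new string has coefficient zero. But it is admissible, because its first component is $\nu(C)$ and its second is contained in $\mu^{\kappa+1}$. This contradicts Lemma 5.

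*Passing from contents to residues.* There is nothing to do if $q$ has infinite order. If $d=1$, the two characters are visibly independent. So let $d\ge2$ and let $q$ have finite order $o$. No charge lies in $[1,d-1]$. Hence $q\ne1$, $o=e>d$, and $k+o\ge d$.

Fix a residue multiset. The contents of a nonempty $\lambda$ form an interval containing $k$, and those of a nonempty $\mu$ form an interval containing $0$.

Suppose the residue $-q^c$ is absent for some $c$ with $0<c<k+o$. Then all bipartitions with this residue multiset have all their contents in $(c-o,c)$. Residues therefore determine contents, and independence follows from that of the $\chi^k$.

Otherwise all of these $k+o-1\ge d-1$ residues occur, in addition to a corner box of content $0$ or $k$. This forces $k+o=d$, and the bipartition is $(\emptyset,(d))$ or $((1^d),\emptyset)$. These two have different residue multisets because $o>d$. So each is the only bipartition with its residues.

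The nonzero Weyl characters are therefore independent, and $S$ is quasi-hereditary by (1). This completes the proof of Theorem B. ∎
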